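\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Y}[1]{\langle #1\rangle}

\title[A single energy for the incompressible limit]
{A single energy estimate for the incompressible limit of ideal Magneto-Hydrodynamics with a perfectly conducting wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Secchi's theorem on bounds, uniform in the Mach number, for compressible ideal MHD in a half-space with a perfectly conducting wall. One weighted energy, built from constant coefficient operators, controls a norm stronger than that of $H^m_{**}$, for every $m\ge6$ and for ill-prepared data. We then deduce the incompressible limit, and show that two of the convergence assertions accompanying Secchi's theorem require an additional hypothesis.
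\end{abstract}

\maketitle

\section{Introduction}

The pressure $p$, velocity $v$ and magnetic field $H$ of an inviscid, perfectly conducting barotropic fluid obey
\begin{equation}\label{mhd}
\begin{aligned}
&\rho'(p)(\partial_t+v\cdot\nabla)p+\rho\,\nabla\cdot v=0,\\
&\rho(\partial_t+v\cdot\nabla)v+\lambda^2\nabla p+H\times(\nabla\times H)=0,\\
&(\partial_t+v\cdot\nabla)H-H\cdot\nabla v+H\,\nabla\cdot v=0,
\end{aligned}
\end{equation}
with the constraint $\nabla\cdot H=0$. Here $\rho=\rho(p)$ is the density and $\eps=1/\lambda\le1$ plays the role of the Mach number. The fluid fills $\Omega=\{x\in\R^3:x_1>0\}$. We write $\Gamma=\partial\Omega$, $Q_T=(0,T)\times\Omega$, $\Sigma_T=(0,T)\times\Gamma$, and impose
\begin{equation}\label{bc}
v_1=H_1=0\quad\text{on }\Sigma_T.
\end{equation}
With $\bar\rho=\rho(0)$, the system expected as $\lambda\to\infty$ is
\begin{equation}\label{lim}
\begin{aligned}
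&\bar\rho(\partial_t+w\cdot\nabla)w+\nabla(\pi+|B|^2/2)=B\cdot\nabla B,\\
&(\partial_t+w\cdot\nabla)B=B\cdot\nabla w,\qquad \nabla\cdot w=\nabla\cdot B=0,\\
&w_1=B_1=0\quad\text{on }\Sigma_T.
\end{aligned}
\end{equation}

The wall is characteristic, and normal derivatives can be lost there \cite{OS}. For fixed $\lambda$, the problem was solved in the anisotropic spaces $H^m_*$ in \cite{YM,S95}, and in the smaller spaces $H^m_{**}$ in \cite{S02}. For the low Mach number limit without boundary we refer to \cite{KM}, and for the initial layer of the Euler equations to \cite{U,I}.

The limit for \eqref{mhd}, \eqref{bc} is the subject of Secchi's paper \cite{S24}, whose main result is a bound in $H^m_{**}$ uniform in $\lambda$. His argument combines three families of energy estimates with a recovery of the noncharacteristic components in a further space $H^m_{***}$. Wang and Zhang \cite{WZ} treat well-prepared data, and Ju, Wang and Zhang \cite{JWZ} general data. These two works allow variable entropy and use other norms. They rely on a hierarchy of div-curl estimates, supplemented in \cite{JWZ} by modified Alinhac good unknowns.

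We prove Secchi's bound from the single energy
\begin{equation}\label{energy}
\sum_{|\alpha|\le m}\int_\Omega\sigma^{(\alpha_1-1)_+}A_0D^\alpha u\cdot D^\alpha u\,dx .
\end{equation}
Here $A_0$ is the symmetrizer, $\sigma\simeq\min(x_1,1)$, and $\alpha_1$ counts normal derivatives. The operator $D^\alpha$ is $\partial^\alpha$ with one factor $\partial_1^2$, if there is one, replaced by the acoustic wave operator $\Box$. It commutes exactly with the large part of the system, and every boundary integral vanishes. The only term of size $\lambda$ comes from differentiating the weight. That term contains $\Box$ applied to the total pressure, which is $O(1/\lambda)$. No vorticity equation, auxiliary space $H^m_{***}$, or largeness of $\lambda$ is needed.

The argument also repairs a step of \cite{S24}. There the large terms are controlled through a uniform bound for $\lambda\partial_1q$, where $q$ is the total pressure \cite[Lemma 3.6]{S24}. That bound fails at $t=0$ if $v_0=H_0=0$ and $0\ne q_0\in C_c^\infty(\Omega)$ is independent of $\lambda$.

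Several ingredients are borrowed. From \cite{S02,S24} we take the symmetric form, the scaling of time derivatives, the identity $\partial_1q=0$ on the wall, and the division of the boundary matrix by $\sigma$. The wave equation for the pressure is a classical tool for the Euler equations \cite{BdV}. Norms in which $\sqrt{x_1}\,\partial_1$ has order one are familiar from degenerate problems such as the physical vacuum \cite{IT}, and the substitution $x_1=|y|^2$ is a standard way to handle them. We have not found the energy \eqref{energy} in the literature.

Section 2 states the results. Section 3 contains the a priori estimate, and Section 4 constructs the solutions from the linear theory for fixed $\lambda$. Convergence is proved in Sections 5 and 6. The calculus inequalities are proved in the Appendix.

\section{Formulation, notation and main results}

Put $q=\lambda p+\eps|H|^2/2$, $u=(q,v,H)$ and $a=\rho'/\rho$. Then $p=\eps q-|\eps H|^2/2$ is a function of $\eps u$. For $U=(Q,V,W)\in\R\times\R^3\times\R^3$, define symmetric matrices by
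\begin{gather*}
A_0(\eps u)U\cdot U=a(Q-\eps H\cdot W)^2+\rho|V|^2+|W|^2,\\
C_jU\cdot U=2QV_j,\qquad JU\cdot U=2V\cdot W,\qquad
\bar A=A_0(0)=\operatorname{diag}(\bar a,\bar\rho I_3,I_3),\\
M_0(u)=\lambda\big(A_0(\eps u)-\bar A\big),\qquad
M_j(u)=v_jA_0(\eps u)-H_jJ\quad(j=1,2,3).
\end{gather*}
Throughout, $\partial_0=\eps\partial_t$. The system \eqref{mhd} is equivalent to $L(u)u=0$, where
\begin{equation}\label{L}
L(u)=\bar A\partial_t+\lambda\cC+\cM,\qquad
\cC=\sum_{j=1}^3C_j\partial_j,\qquad \cM=\sum_{j=0}^3M_j(u)\partial_j .
\end{equation}
The functions $M_j$ vanish at $u=0$, and their derivatives are locally bounded uniformly in $\lambda$. Under \eqref{bc}, $M_1=0$ on $\Sigma_T$.

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\Omega)$ and $H^s(\Omega)$. Fix a nondecreasing $C^\infty$ function $\sigma(x_1)$, equal to $x_1$ near $0$ and to $1$ for large $x_1$. The norm of $H^s_*$ collects the $L^2$ norms of
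\[
(\sigma\partial_1)^{\beta_1}\partial_2^{\beta_2}\partial_3^{\beta_3}\partial_1^kf
\]
for $|\beta|+2k\le s$. That of $H^s_{**}$ collects them for $|\beta|+2k\le s+1$, $|\beta|\le s$. In particular $H^5_{**}\subset H^3$. As in \cite{S24},
\[
\cC_T(H^s_{**})=\bigcap_{k=0}^sC^k([0,T];H^{s-k}_{**}),\qquad
|||f|||_{s,**,\lambda}^2=\sum_{k=0}^s\|\partial_0^kf\|_{H^{s-k}_{**}}^2 .
\]

We work with two other norms, also taken at a fixed time. For $\alpha=(\alpha_0,\dots,\alpha_3)$ set $Z^\alpha=\sigma^{\alpha_1/2}\partial^\alpha$, $\omega_\alpha=\sigma^{(\alpha_1-1)_+/2}$, and
\[
|f|_s=\sum_{|\alpha|\le s}\|Z^\alpha f\|,\qquad
\Y{f}_s=\sum_{|\alpha|\le s}\|\omega_\alpha\partial^\alpha f\| .
\]
Directly from the definitions,
\begin{equation}\label{norms}
\begin{gathered}
|f|_s\le\Y f_s\simeq\|f\|+\sum_{j=0}^3|\partial_jf|_{s-1},\\
|\sigma\partial_1f|_{s-1}+\sum_{j\ne1}|\partial_jf|_{s-1}\le C|f|_s .
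\end{gathered}
\end{equation}
By Lemma \ref{A1}, $|||f|||_{s,**,\lambda}\le C\Y f_s$. Thus each bound below implies the corresponding bound of \cite{S24}.

A function on $\overline\Omega$ or $\overline{Q_T}$ is called \emph{smooth} if it is $C^\infty$ up to the boundary and has bounded support. Constants $C$ and increasing functions $\Phi$ do not depend on $\lambda$, except where $\lambda$ is said to be fixed. We denote by $u_0^{(k)}$ the value of $\partial_t^ku$ at $t=0$ computed formally from the equation. The \emph{compatibility condition of order $k$} requires its $v_1$ component to vanish on $\Gamma$.

We assume uniform hyperbolicity of the data, as is done at the start of \cite[Section 3]{S24}:
\begin{itemize}
\item[(H)] The initial pressures take values in a compact interval $I\ni0$, independent of $\lambda$, near which $\rho\in C^{m+1}$, $\rho>0$ and $\rho'>0$.
\end{itemize}
Our solutions will keep $p$ near $I$. We may therefore modify $\rho$ away from $I$ and suppose that it has these properties on all of $\R$.

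If \eqref{bc} holds, the boundary matrix of $L(u)$ is $-\lambda C_1$. It has constant rank, and each of the conditions $V_1=0$ and $Q=0$ is maximal nonnegative. The classical linear theory then gives the following statement, which involves no uniformity in $\lambda$.

\begin{theorem}[Linear theory \cite{R,G,S96}]\label{linear}
Fix $\lambda$. Let $u$ be bounded and Lipschitz on $Q_T$ and satisfy \eqref{bc}. Consider $L(u)U=F$, $U(0)=U_0$, with $V_1=0$ or with $Q=0$ on $\Sigma_T$.

(i) If $F\in L^2(Q_T)$ and $U_0\in L^2(\Omega)$, every weak solution $U\in L^2(Q_T)$ belongs to $C([0,T];L^2)$ and satisfies
\[
\Big[\int_\Omega A_0U\cdot U\Big]_0^t=\int_{Q_t}\Big(2F+\sum_{j=0}^3(\partial_jM_j)U\Big)\cdot U .
\]

(ii) If $\rho\in C^\infty$, the functions $u,F,U_0$ are smooth, and the compatibility conditions of this linear problem hold to all orders, then there is a smooth solution. Supports propagate at a speed controlled by $\lambda$ and $\sup|u|$.
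\end{theorem}

The main result contains \cite[Theorem 2.2]{S24}.

\begin{theorem}[Uniform boundedness]\label{main}
Let $m\ge6$ and assume (H). For $\lambda\ge1$, let $u_0^\lambda\in H^m(\Omega)$ satisfy $\|u_0^\lambda\|_m\le K_1$, $\nabla\cdot H_0^\lambda=0$, $H^\lambda_{0,1}=0$ on $\Gamma$, and the compatibility conditions of orders $0,\dots,m-1$. There are $T>0$ and $K_2$, independent of $\lambda$, such that \eqref{mhd}, \eqref{bc} has a unique solution $u^\lambda\in\cC_T(H^m_{**})$ with initial value $u_0^\lambda$. It satisfies $\nabla\cdot H^\lambda=0$ and
\begin{equation}\label{unif}
\Y{u^\lambda}_m+\Y{\partial_tH^\lambda}_{m-1}\le K_2\qquad(0\le t\le T,\ \lambda\ge1).
\end{equation}
\end{theorem}

Let $P_S$ and $P_G=I-P_S$ be the Helmholtz projections onto solenoidal fields tangent to $\Gamma$ and onto gradients. They are bounded on every $H^s(\Omega)$. The subscript $loc$ refers to compact subsets of $\overline\Omega$, or of the indicated space-time set. A family $f^\lambda$ is \emph{tight} if
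\[
\lim_{r\to\infty}\limsup_{\lambda\to\infty}\|f^\lambda\|_{L^2(\Omega\cap\{|x|>r\})}=0 .
\]
This holds, for example, if $f^\lambda$ converges in $L^2$.

\begin{theorem}[Weak convergence]\label{weak}
Suppose in addition that $(v_0^\lambda,H_0^\lambda)\to(w_0,B_0)$ in $H^m_{**}$, where $(w_0,B_0)\in H^m$. Then \eqref{lim} has a unique solution $(w,B)\in L^\infty(0,T;H^m_{**})$ with initial value $(P_Sw_0,B_0)$, and
\begin{align*}
u^\lambda&\to(0,w,B)&&\text{weakly-$*$ in }L^\infty(0,T;H^m_{**}),\\
H^\lambda&\to B&&\text{in }C([0,T];H^{m-1}_{*,loc}),\\
\rho^\lambda-\bar\rho&\to0&&\text{in }C([0,T];H^m_{**}),\\
(q^\lambda,v^\lambda)&\to(0,w)&&\text{in }L^2(0,T;C_{loc}(\overline\Omega)).
\end{align*}
If $q_0^\lambda$ is tight, the last convergence holds in $C_{loc}((0,T]\times\overline\Omega)$.
\end{theorem}

\begin{theorem}[Strong convergence]\label{strong}
In the setting of Theorem \ref{weak}, suppose that
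$\lambda\|\nabla q_0^\lambda\|_{m-1}+\lambda\|\nabla\cdot v_0^\lambda\|_{m-1}\le K_1'$ for all $\lambda\ge1$. Then, on $[0,T]$,
\begin{equation}\label{unif2}
\Y{\partial_tu^\lambda}_{m-1}+\lambda\Y{\nabla q^\lambda}_{m-1}+\lambda\Y{\nabla\cdot v^\lambda}_{m-1}\le K_2'
\end{equation}
with $K_2'$ independent of $\lambda$, and
\begin{align*}
(q^\lambda,v^\lambda)&\to(0,w)&&\text{in }C([0,T];H^{m-1}_{*,loc}),\\
\lambda\nabla q^\lambda&\to\nabla(\pi+|B|^2/2)&&\text{in }L^2(0,T;C_{loc}(\overline\Omega)).
\end{align*}
If $\lambda(\nabla q_0^\lambda,\nabla\cdot v_0^\lambda)$ is tight, the last convergence holds in $C_{loc}((0,T]\times\overline\Omega)$.
\end{theorem}

\begin{remark}
In \cite[Theorems 2.3 and 2.4]{S24}, the two convergences in $C_{loc}((0,T]\times\overline\Omega)$ are asserted without tightness. In that generality they are false, because sound arriving from far away can focus at a positive time; see Remark \ref{counter}. All other conclusions of those theorems are obtained here without it.
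\end{remark}

\section{Proof of the a priori estimate}

In this section all functions are smooth, $N\ge5$, and $N'=\max(N-1,5)$. Let
\[
\kappa=\bar a\bar\rho,\qquad \Box=\Delta-\kappa\partial_0^2,\qquad
D^\alpha=\begin{cases}\partial^\alpha&\text{if }\alpha_1\le1,\\
\partial^{\alpha-2e_1}\Box&\text{if }\alpha_1\ge2.\end{cases}
\]
The difference $D^\alpha-\partial^\alpha$ is a linear combination of derivatives $\partial^\beta$ with $|\beta|=|\alpha|$ and $\beta_1=\alpha_1-2$. For these, $\omega_\alpha\le\omega_\beta$. Induction on $\alpha_1$ gives
\begin{equation}\label{equiv}
\sum_{|\alpha|\le N}\|\omega_\alpha D^\alpha U\|\simeq\Y U_N .
\end{equation}

\begin{lemma}\label{comm}
Let $\cM=\sum_{j=0}^3M_j\partial_j$, where $M=(M_0,\dots,M_3)$ are any smooth matrices with $M_1=0$ on $\Sigma_T$. For $|\alpha|\le N$,
\begin{align}
\Y{\cM U}_{N-1}&\le C\Y M_{N-1}\Y U_N,\label{MU}\\
\|\omega_\alpha[D^\alpha,\cM]U\|&\le C\big(\Y M_{N'}\Y U_N+\Y M_N\Y U_{N'}\big).\label{DM}
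\end{align}
\end{lemma}

\begin{proof}
Expand $\partial_i(M_j\partial_jU)=\partial_iM_j\,\partial_jU+M_j\,\partial_j\partial_iU$. For $j=1$, write the last term as $(M_1/\sigma)(\sigma\partial_1\partial_iU)$. By \eqref{norms} and \eqref{divide}, in each product the norm $|\cdot|_{N-2}$ of the first factor is at most $C\Y M_{N-1}$, and that of the second is at most $C\Y U_N$. Thus \eqref{algebra} gives \eqref{MU}.

It suffices to prove \eqref{DM} with $\partial^\alpha$ in place of $D^\alpha$. The terms to estimate are
\[
\omega_\alpha\,\partial^\beta M_j\,\partial^\gamma U,\qquad
0\ne\beta\le\alpha,\quad \gamma=\alpha-\beta+e_j .
\]
Unless $j=1$ and $\beta_1=0<\alpha_1$, we have $\omega_\alpha\le\omega_\beta\omega_\gamma$. Moreover $\omega_\beta\partial^\beta=Z^{\beta-e_i}\partial_i$ for a suitable $i$ (take $i=1$ if $\beta_1>0$), and likewise for $\gamma$. The term is then bounded pointwise by
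\[
|Z^{\beta-e_i}\partial_iM_j|\,|Z^{\gamma-e_k}\partial_kU| .
\]
In the remaining case $|\beta|\le N-1$ and $\partial^\beta M_1=\sigma Z^\beta(M_1/\sigma)$, so the term is bounded by
\[
|Z^\beta(M_1/\sigma)|\,|Z^{\gamma-e_1}\partial_1U| .
\]
In both products each $Z$ has order at most $N-1$, and the two orders add up to at most $N$. Apply \eqref{product} with $s=N-1$, and then \eqref{norms} and \eqref{divide}.
\end{proof}

\begin{lemma}\label{apriori}
Let $\rho\in C^\infty$, and let $u$ satisfy \eqref{bc} and $|\eps u|\le R$. Suppose that $L(u)U=F$ and that $V_1=\partial_1Q=0$ on $\Sigma_T$. Then
\begin{equation}\label{est}
\Y{U(t)}_N^2\le C_R\Y{U(0)}_N^2+\int_0^t\Phi(\Y u_{N'})
\big\{\Y U_N^2+\Y u_N^2\Y U_{N'}^2+\Y F_N^2\big\}\,ds .
\end{equation}
Here $C_R\ge1$ and $\Phi$ depend only on $N$, $R$, and local bounds for $1/\rho$, $1/\rho'$ and $\rho,\dots,\rho^{(N+1)}$.
\end{lemma}

\begin{proof}
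The function $U_\alpha=D^\alpha U$ solves
\[
L(u)U_\alpha=F_\alpha:=D^\alpha F-[D^\alpha,\cM]U .
\]
Multiply by $2\mu U_\alpha$, where $\mu=\omega_\alpha^2$, and integrate:
\begin{equation}\label{id}
\begin{aligned}
\frac d{dt}\int_\Omega\mu A_0U_\alpha\cdot U_\alpha
={}&\int_\Omega\Big(2\mu F_\alpha+\sum_{j=0}^3\partial_j(\mu M_j)\,U_\alpha\Big)\cdot U_\alpha\\
&+2\lambda\int_\Gamma\mu\,D^\alpha Q\,D^\alpha V_1
+2\lambda\int_\Omega\mu'\,D^\alpha Q\,D^\alpha V_1 .
\end{aligned}
\end{equation}
Since $|M_1|\le x_1\|\partial_1M_1\|_{L^\infty}$ and $x_1\mu'\le C\mu$, \eqref{sob} gives $|\partial_j(\mu M_j)|\le C\mu\Y M_4$. The function $\omega_\alpha F_\alpha$ is estimated by \eqref{DM}. This takes care of the first integral on the right.

The integral over $\Gamma$ is zero. Indeed, on $\Gamma$ we have $D^\alpha V_1=0$ if $\alpha_1=0$, $D^\alpha Q=0$ if $\alpha_1=1$, and $\mu=0$ if $\alpha_1\ge2$.

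The last term occurs only for $\alpha_1\ge2$. Then $|\mu'|\le C\sigma^{\alpha_1-2}$, so its absolute value is at most
\begin{equation}\label{flux}
C\|Z^{\alpha-2e_1}\lambda\Box Q\|\,\|Z^{\alpha-2e_1}\Box V_1\|
\le C|\lambda\Box Q|_{N-2}\,|\Box V_1|_{N-2}.
\end{equation}
Put $\cG=(\cG_q,\cG_v,\cG_H)=F-\cM U$. The first four equations of the system read
\[
\bar a\,\partial_0Q+\nabla\cdot V=\eps\cG_q,\qquad
\bar\rho\,\partial_0V+\nabla Q=\eps\cG_v .
\]
Consequently
\[
\lambda\Box Q=\nabla\cdot\cG_v-\bar\rho\,\partial_0\cG_q,\qquad
\partial_1^2V_1=\partial_1\big(\eps\cG_q-\bar a\,\partial_0Q-\partial_2V_2-\partial_3V_3\big).
\]
By \eqref{norms} and \eqref{MU},
\begin{equation}\label{wave}
|\lambda\Box Q|_{N-2}+|\Box V_1|_{N-2}
\le C\Y F_{N-1}+C(1+\Y M_{N-1})\Y U_N .
\end{equation}

Finally, \eqref{compose} gives $\Y M_{N'}\le\Phi(\Y u_{N'})$ and $\Y M_N\le\Phi(\Y u_{N'})\Y u_N$. Sum \eqref{id} over $|\alpha|\le N$, integrate in time, and use \eqref{equiv} and the positivity of $A_0$.
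\end{proof}

\section{Proof of Theorem \ref{main}}

We omit the index $\lambda$. The equation can be written as
\[
\partial_0u=-A_0^{-1}\sum_{j=1}^3(\eps M_j+C_j)\partial_ju .
\]
For $1\le k\le m$, therefore, $\partial_0^ku$ is a sum of terms
\begin{equation}\label{jets}
h(u)\,\partial_x^{\beta^1}u\cdots\partial_x^{\beta^r}u,\qquad |\beta^1|+\dots+|\beta^r|=k,
\end{equation}
with $h$ bounded in $C^{m-k+1}_{loc}$ uniformly in $\lambda$. By the usual Sobolev product estimates, $u_0^{(k)}\in H^{m-k}$ depends continuously on $(\rho,u_0)\in C^{m+1}_{loc}\times H^m$, and
\begin{equation}\label{init}
\Y{u(0)}_m\le\Phi(\|u_0\|_m)\|u_0\|_m .
\end{equation}

\subsection*{Step 1. Smooth data}
Suppose that $\rho\in C^\infty$ and that $u_0$ is smooth, compatible to all orders, and has $H_{0,1}=0$ on $\Gamma$. The divergence constraint is not needed here. Let $K_0$ bound \eqref{init}, choose $R=CK_0+1\ge\sup|u_0|+1$, and put $K^2=2C_RK_0^2+1$.

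The equation for $H_1$ in \eqref{mhd} shows inductively that the $H_1$ component of every $u_0^{(k)}$ vanishes on $\Gamma$. Borel's construction thus gives a smooth $u^0$ satisfying \eqref{bc}, with $\partial_t^ku^0(0)=u_0^{(k)}$ for all $k$. On some interval $[0,T_1]$ we have $\Y{u^0}_m\le K$. Use Theorem \ref{linear}(ii) to define $u^{n+1}=U$ by
\[
L(u^n)U=0,\qquad V_1|_\Gamma=0,\qquad U(0)=u_0 .
\]
All iterates have the same Taylor series at $t=0$, so compatibility persists. On the wall, the equation for $W_1$ reduces to $(\partial_t+v^n\cdot\nabla)W_1=0$, whence $W_1=0$ there. The equation for $V_1$ then gives $\partial_1Q=0$ there. Hence the iteration can be continued, and the boundary conditions of Lemma \ref{apriori} hold.

As long as $\Y{u^n}_m$ and $\Y U_m$ are at most $K$, we have
\begin{equation}\label{range}
|\eps u^n(t)-\eps u_0|\le\int_0^t|\partial_0u^n|\,ds\le CKt,
\end{equation}
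and, if $CKt\le1$, \eqref{est} gives
\begin{equation}\label{boot}
\Y{U(t)}_m^2\le K^2/2+t\,\Phi(K)(K^2+K^4).
\end{equation}
Choose $T$ so that $CKT\le1$ and the right side of \eqref{boot} is less than $K^2$ for $t\le T$. This $T$ is independent of $\lambda$. Taking $T_1\le T$, we obtain by continuity and induction that $\Y{u^n}_m\le K$ on $[0,T_1]$ for all $n$.

Now fix $\lambda$. For $N>m$ we have $N'=N-1$. Induction on $N$, with Gronwall's lemma applied to $\max_{k\le n}\Y{u^k}_N^2$, bounds the iterates in every $\Y\cdot_N$, hence in every Sobolev norm. The $L^2$ identity gives
\[
\|(u^{n+1}-u^n)(t)\|^2\le C\int_0^t\|u^n-u^{n-1}\|^2ds .
\]
So the iterates converge to a smooth solution on $[0,T_1]$.

The same estimates, with $u^n$ and $U$ both replaced by $u$, apply to a smooth solution on any $[0,T^*)$ with $T^*\le T$. They give $\Y u_m\le K$ and bound all higher norms. The solution therefore extends smoothly to $T^*$, and the construction restarts there. Thus it exists on $[0,T]$, with $\Y u_m\le K$. In view of \eqref{range}, a further reduction of $T$, independent of $\lambda$, keeps $p$ in the neighborhood of $I$ where $\rho$ was not modified.

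\subsection*{Step 2. Approximation of the data}
We follow the method of Rauch and Massey \cite{RM}, with $\lambda$ fixed. Mollify $\rho$ to get $\rho_n\to\rho$ in $C^{m+1}_{loc}$. Take smooth $u_{0,n}\to u_0$ in $H^m$ whose $v_1$ and $H_1$ components vanish on $\Gamma$.

On $\Gamma$ we have $M_1=0$, and $A_0^{-1}C_1$ interchanges the $q$ and $v_1$ components up to positive factors. The compatibility condition of order $k\ge1$ therefore has the form
\[
\partial_1^kz_k=R_k\quad\text{on }\Gamma,
\]
where $z_k=q_0$ for odd $k$, $z_k=v_{0,1}$ for even $k$, and $R_k$ involves only derivatives of $u_0$ of normal order less than $k$. We enforce these conditions on $u_{0,n}$ one after another, changing the $k$th normal trace of $z_k$ and no lower trace. Let $g_k$ be the required change.

For $k\le m-1$, the compatibility of $u_0$ and the continuity noted after \eqref{jets} give $g_k\to0$ in $H^{m-k-1/2}(\Gamma)$ as $n\to\infty$. The trace lifting theorem supplies a smooth correction tending to zero in $H^m$.

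For $k\ge m$, add $\chi(x_1/\delta_k)x_1^kg_k/k!$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. Its $H^k$ norm is $O(\delta_k^{1/2})$, and we make it less than $2^{-k}/n$. These corrections are supported in a common bounded set, and their sum converges in every Sobolev space. The corrected data are smooth, compatible to all orders for $\rho_n$, and converge to $u_0$ in $H^m$.

\subsection*{Step 3. Passage to the limit}
Step 1 gives solutions $u_n$ on $[0,T]$ with $\Y{u_n}_m\le K$ for large $n$, where $T$ and $K$ depend only on $K_1,m,\rho,I$. The $L^2$ identity for differences shows that $u_n$ is Cauchy in $C([0,T];L^2)$. Since $u_n$ and $\partial_tu_n$ are bounded in $H^3$, and $\partial_t^2u_n$ in $L^2$, interpolation gives uniform convergence of $u_n$ and its first derivatives. The limit $u$ solves the problem, and $\Y u_m\le K$ for almost every $t$.

The same $L^2$ identity gives uniqueness. The constraint propagates because $d=\nabla\cdot H$ solves $\partial_td+\nabla\cdot(vd)=0$ and $v$ is tangent to $\Gamma$. Also $\partial_tH$ is the last block of $-\cM u$, and $\lambda(\rho-\bar\rho)$ is an entry of $M_0$. Applying \eqref{MU} and \eqref{compose} to $u_n$, we obtain \eqref{unif} and, uniformly in $\lambda$,
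\begin{equation}\label{Gbound}
\Y{\cM u}_{m-1}+\lambda\Y{\rho-\bar\rho}_m\le C .
\end{equation}

\subsection*{Step 4. Continuity in time}
Keep $\lambda$ fixed, and let $U=D^\alpha u$ with $|\alpha|\le m$. Taking weak limits in the equations for $D^\alpha u_n$, we find $L(u)U=F_\alpha$, with initial value $U_0\in L^2$ and with $\omega_\alpha U,\omega_\alpha F_\alpha\in L^2(Q_T)$. If $\alpha_1\le1$, the weak form of the boundary condition $V_1=0$ or $Q=0$ also passes to the limit. Theorem \ref{linear}(i) then gives $U\in C([0,T];L^2)$.

If $\alpha_1\ge2$, then $\sigma^{\alpha_1-2}QV_1\in L^1(Q_T)$ by \eqref{wave}. Theorem \ref{linear}(i) applies to $\theta_\delta U$, where $\theta_\delta=(1-\chi(x_1/\delta))\omega_\alpha$. For $\delta'<\delta\le1$, the function $\theta=\theta_{\delta'}-\theta_\delta$ is supported in $x_1\le\delta$ and satisfies $|(\theta^2)'|\le C\sigma^{\alpha_1-2}$. The $L^2$ identity for $\theta U$ gives
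\[
\sup_t\|\theta U\|^2\le C\|\theta U_0\|^2+
C\int_{Q_T\cap\{x_1<\delta\}}\Big(\omega_\alpha^2(|U|^2+|F_\alpha|^2)+\lambda\sigma^{\alpha_1-2}|QV_1|\Big),
\]
which tends to zero with $\delta$. So $\omega_\alpha D^\alpha u\in C([0,T];L^2)$ in every case. By \eqref{equiv} and Lemma \ref{A1}, $u\in\cC_T(H^m_{**})$, and the bounds hold for every $t$. \qed

\section{Proof of Theorem \ref{weak}}

As in \cite{U,I}, the acoustic part disappears by dispersion. The following elementary form is enough.

\begin{lemma}\label{disp}
Let $U^\lambda\in C^1([0,T];L^2)$ be bounded in $C([0,T];H^2)$, with $V_1^\lambda=0$ on $\Sigma_T$. Suppose that $\cG^\lambda=(\bar A\partial_t+\lambda\cC)U^\lambda$ is bounded in $L^\infty(0,T;L^1)$. Then $z^\lambda=(Q^\lambda,P_GV^\lambda)\to0$ in $L^2(0,T;C_{loc}(\overline\Omega))$. If $(Q^\lambda,V^\lambda)(0)$ is tight, then $z^\lambda\to0$ in $C_{loc}((0,T]\times\overline\Omega)$.
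\end{lemma}

\begin{proof}
Let $\psi$ solve $\kappa\psi_{\tau\tau}=\Delta\psi$ in $\R\times\R^3$, with $C_c^\infty$ data even in $x_1$. Then $\Psi=(-\bar\rho\psi_\tau,\nabla\psi,0)$ solves $\bar A\Psi_\tau+\cC\Psi=0$, and $\partial_1\psi=0$ on $\Gamma$. By energy conservation and Kirchhoff's formula, $\|\Psi(\tau)\|\le C$, $|\Psi(\tau)|\le C/(1+|\tau|)$, and $\Psi(\tau)$ is supported in a shell
\[
S_\tau=\{x:\ \big||x|-|\tau|/\sqrt\kappa\big|\le r\}.
\]
Integration by parts gives, with $L^2(\Omega)$ scalar products,
\[
(\bar AU^\lambda(t),\Psi(0))=(\bar AU^\lambda(0),\Psi(-\lambda t))
+\int_0^t(\cG^\lambda(s),\Psi(\lambda(s-t)))\,ds .
\]
Hence, for $\zeta=(-\kappa\psi_\tau(0),\bar\rho\nabla\psi(0))$,
\[
|(z^\lambda(t),\zeta)|\le C\|(Q^\lambda,V^\lambda)(0)\|_{L^2(\Omega\cap S_{\lambda t})}+C\eps\log(1+\lambda T).
\]
Each point lies in $S_{\lambda t}$ for a time $O(\eps)$, so the right side tends to zero in $L^2(0,T)$. Under tightness it tends to zero uniformly on $[t_0,T]$, for each $t_0>0$.

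The vectors $\zeta$ form a dense subspace of $E=L^2\times P_GL^2$, as one sees by even reflection of potentials. Let $\mathcal K\subset\overline\Omega$ be compact and $\delta>0$. Since $H^2(\Omega)\to C(\mathcal K)$ is compact, there are finitely many such vectors $\zeta_i$ with
\[
\|z\|_{C(\mathcal K)}\le\delta\|z\|_2+\sum_i|(z,\zeta_i)|\qquad(z\in E\cap H^2).
\]
Both assertions follow.
\end{proof}

The lemma applies to $u^\lambda$, since $\cG^\lambda=-\cM u^\lambda$ is a sum of products of two functions bounded in $L^2$. Moreover $\partial_tH^\lambda$ is bounded in $H^{m-1}_{**}$, and $\bar\rho\,\partial_tP_Sv^\lambda=P_S\cG_v^\lambda$ is bounded in $H^3$ by \eqref{Gbound}. The embedding $H^m_{**}\subset H^{m-1}_{*,loc}$ is compact by Rellich's theorem, because the first norm controls in $H^1$ each derivative occurring in the second. By the Arzel\`a--Ascoli theorem, along a subsequence,
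\[
H^\lambda\to B\ \text{ in }C([0,T];H^{m-1}_{*,loc}),\qquad
P_Sv^\lambda\to w\ \text{ in }C([0,T];H^2_{loc}),
\]
with $(w,B)(0)=(P_Sw_0,B_0)$. Together with Lemma \ref{disp}, \eqref{unif} and \eqref{Gbound}, this gives all the stated convergences along the subsequence.

To identify the limit, write
\begin{equation}\label{Gv}
\cG_v^\lambda=-\lambda(\rho^\lambda-\bar\rho)\partial_0v^\lambda-\rho^\lambda v^\lambda\cdot\nabla v^\lambda+H^\lambda\cdot\nabla H^\lambda .
\end{equation}
Since $\lambda|\rho^\lambda-\bar\rho|\le C(|q^\lambda|+\eps)$, this converges weakly in $L^2(Q_T)$ to $g=B\cdot\nabla B-\bar\rho\,w\cdot\nabla w$. Hence $\bar\rho\,\partial_tw=P_Sg$, which is the first equation of \eqref{lim} with $\nabla(\pi+|B|^2/2)=P_Gg$. The induction equation, the constraints and the boundary conditions pass to the limit directly. Solutions of \eqref{lim} in $L^\infty(0,T;H^3)$ are unique, by the $L^2$ estimate for differences. So the whole family converges. \qed

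\section{Proof of Theorem \ref{strong}}

We first work with the smooth approximations of Section 4. For large $n$ they satisfy the hypothesis with $K_1'+1$ in place of $K_1'$. Put $U=\partial_tu$. The equation bounds $U(0)$ in $H^{m-1}$, and differentiating \eqref{jets} in $t$ gives $\Y{U(0)}_{m-1}\le C$. Also $V_1=\partial_1Q=0$ on $\Sigma_T$, and
\[
L(u)U=F:=-\sum_{j=0}^3(\partial_tM_j)\partial_ju .
\]
Since $\partial_tM_1=0$ on $\Sigma_T$, \eqref{MU}, \eqref{algebra} and \eqref{compose} give
\[
\Y F_{m-1}\le C\Y{M'(u)U}_{m-1}\Y u_m\le C\Y U_{m-1}.
\]
Lemma \ref{apriori} with $N=m-1\ge5$ and Gronwall's lemma bound $\Y U_{m-1}$ on all of $[0,T]$. The identity $\lambda\cC u=-\cM u-\bar AU$ completes \eqref{unif2}, which passes to the limit $n\to\infty$. The Arzel\`a--Ascoli argument of Section 5 now applies to $(q^\lambda,v^\lambda)$ as well.

For the pressure, use
\[
\lambda\nabla q^\lambda=P_G\cG_v^\lambda-\bar\rho\,P_G\partial_tv^\lambda .
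\]
By \eqref{Gbound} and \eqref{Gv}, $\cG^\lambda_v$ is bounded in $H^2$ and tends to $g$ in $C([0,T];L^2_{loc})$. Thus $P_G\cG_v^\lambda\to P_Gg$ weakly in $H^2$, uniformly in $t$, and hence in $C_{loc}([0,T]\times\overline\Omega)$.

To the last term we apply Lemma \ref{disp} with $U^\lambda=\partial_tu^\lambda$, whose source $F-\cM U$ is bounded in $L^1$. At $t=0$,
\[
|\cM u|\le C(|v_0|+|H_0|)+C\eps|U(0)| .
\]
So tightness of $\lambda(\nabla q_0^\lambda,\nabla\cdot v_0^\lambda)$ implies that of $U^\lambda(0)$. \qed

\begin{remark}\label{counter}
The tightness hypotheses cannot be omitted. Take $\rho=e^p$, so that $\bar A=I$. Let $0\ne\phi\in C_c^\infty(\R^3)$ be even in $x_1$, let $\Lambda=\sqrt{-\Delta}$ on $\R^3$, and set
\[
q_0^\lambda=\eta\cos(\lambda t_0\Lambda)\phi,\qquad v_0^\lambda=H_0^\lambda=0,\qquad 0<\eta\le1 .
\]
These data are smooth, are compatible by parity, and have $H^m$ norm at most $C\eta$ for every $t_0$. Fix any $t_0\in(0,T)$. The limit has $w=B=\nabla\pi=0$.

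By \eqref{est} and \eqref{init}, $\Y{u^\lambda}_m\le C\eta$. Hence $u^\lambda$ differs by at most $C\eta^2$ in $L^2$ from the solution $\tilde u^\lambda$ of $(\partial_t+\lambda\cC)\tilde u=0$ with the same data. The Riemann--Lebesgue lemma gives
\[
\eta^{-1}(\tilde q^\lambda,\tilde v^\lambda)(t_0+\eps)\rightharpoonup
\tfrac12\big((\cos\Lambda)\phi,\,-\nabla\Lambda^{-1}(\sin\Lambda)\phi\big)\quad\text{in }L^2,
\]
and neither component of the limit is zero. For small fixed $\eta$, it follows that $v^\lambda\not\to0$ in $C_{loc}((0,T]\times\overline\Omega)$. For $\eta=\eps$, the data satisfy the bound required in Theorem \ref{strong}, but $\lambda\nabla q^\lambda\not\to0$ in that space.
\end{remark}

\appendix
\section{Properties of the weighted norms}

We argue with smooth functions. Translation in $x_1$, truncation and mollification extend Lemmas \ref{A1}, \ref{A2} and \ref{A3}(ii) to functions with finite norms.

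\begin{lemma}\label{A1}
For $s\ge1$ we have $|||f|||_{s,**,\lambda}\le C\Y f_s$. Moreover
\begin{equation}\label{sob}
\|Z^\alpha f\|_{L^\infty}\le C|f|_{|\alpha|+3}\ \ (|\alpha|\le1),\qquad
\|Z^\alpha f\|_{L^4}\le C|f|_{|\alpha|+1}\ \ (\text{all }\alpha).
\end{equation}
\end{lemma}

\begin{proof}
For an integer $j\ge0$, Hardy's inequality gives
\[
\|\sigma^{j/2}f\|\le C\|\sigma^{j/2+1}\partial_1f\|+C\|\sigma^{j/2+1}f\|.
\]
By induction on $\alpha_1-j$,
\begin{equation}\label{hardy}
\|\sigma^{j/2}\partial^\alpha f\|\le C|f|_s\qquad\text{if }|\alpha|+(\alpha_1-j)_+\le s .
\end{equation}
The operator $(\sigma\partial_1)^l\partial_1^k$ is a combination, with bounded coefficients, of $\sigma^i\partial_1^{i+k}$ with $i\le l$. Thus \eqref{hardy} gives $\|f\|_{H^s_*}\le C|f|_s$. Apply this to $\partial_0^kf$ and $\partial_0^k\partial_1f$ to get the first assertion.

On $\{x_1>1\}$, \eqref{sob} follows from Sobolev's inequalities. On $\{x_1<1\}$, set $\tilde f(y,x_2,x_3)=f(|y|^2,x_2,x_3)$, with $y$ in the unit disc of $\R^2$. This preserves $L^r$ norms up to a constant, and $|\nabla_y\tilde f|=2\sqrt{x_1}\,|\partial_1f|$. A $y$-derivative of $\tilde f$ of order $k$ is a sum of terms $P(y)\partial_1^nf$, with $n\le k$ and $P$ a homogeneous polynomial of degree $2n-k\ge0$. So $\|\tilde f\|_{H^s}\le C|f|_s$ by \eqref{hardy}.

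In dimension four, $H^3\subset L^\infty$ and $H^1\subset L^4$. The first embedding gives the first half of \eqref{sob}. The second, applied to the lift of $Z^\alpha f$, gives the other half, by \eqref{hardy} and the identity
\[
\sqrt\sigma\,\partial_1Z^\alpha f=Z^{\alpha+e_1}f+\tfrac{\alpha_1}2\sigma'\sigma^{(\alpha_1-1)/2}\partial^\alpha f .\qedhere
\]
\end{proof}

\begin{lemma}\label{A2}
For $s\ge3$,
\begin{equation}\label{algebra}
|fg|_s\le C|f|_s|g|_s,\qquad \Y{fg}_{s+1}\le C\Y f_{s+1}\Y g_{s+1}.
\end{equation}
If $s\ge4$, $s'=\max(s-1,4)$, $|\beta|,|\gamma|\le s$ and $|\beta|+|\gamma|\le s+1$, then
\begin{equation}\label{product}
\|Z^\beta f\,Z^\gamma g\|\le C(|f|_s|g|_{s'}+|f|_{s'}|g|_s).
\end{equation}
\end{lemma}

\begin{proof}
The operators $Z^\alpha$ obey Leibniz's rule. In each term of $Z^\alpha(fg)$, put an undifferentiated factor in $L^\infty$ if there is one, and both factors in $L^4$ otherwise. This proves the first inequality in \eqref{algebra}. The second follows by \eqref{norms}.

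For \eqref{product}, suppose that $|\gamma|\le|\beta|$. If $|\gamma|\le1$, put $Z^\gamma g$ in $L^\infty$. Otherwise $|\beta|+1\le s$ and $|\gamma|+1\le\lfloor(s+3)/2\rfloor\le s'$, and we put both factors in $L^4$.
\end{proof}

\begin{lemma}\label{A3}
(i) If $f=0$ on $\Sigma_T$, then
\begin{equation}\label{divide}
|f/\sigma|_s\le C\Y f_{s+1}.
\end{equation}
(ii) If $N\ge3$, $h\in C^N$ and $h(0)=0$, then
\begin{equation}\label{compose}
\Y{h(u)}_N\le\Phi\big(\Y u_{\max(N-1,4)}\big)\Y u_N,
\end{equation}
where $\Phi$ depends only on $N$ and local $C^N$ bounds for $h$. For $N\ge4$, the map $u\mapsto h(u)$ is continuous in $\Y\cdot_N$.
\end{lemma}

\begin{proof}
(i) Only the strip where $\sigma=x_1$ needs attention. There
\[
Z^\alpha(f/x_1)=\int_0^1\theta^{\alpha_1/2}(Z^\alpha\partial_1f)(\theta x_1,x_2,x_3)\,d\theta .
\]
The $L^2$ norm of the integrand is at most $\theta^{-1/2}\|Z^\alpha\partial_1f\|$, which is integrable in $\theta$.

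(ii) By \eqref{sob}, $\Y u_4$ bounds $u$ and all $\partial_ju$ in $L^\infty$. For $N=3$, each term of the chain rule has at most one factor of order greater than one. We put the factor of highest order in weighted $L^2$ and the others in $L^\infty$. For $N\ge4$, \eqref{norms} and \eqref{algebra} give
\[
\Y{h(u)}_N\le C\|h(u)\|+C\big(|h'(0)|+\Y{h'(u)-h'(0)}_{N-1}\big)\Y u_N,
\]
and we conclude by induction. The same induction gives continuity.
\end{proof}

\end{document}
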